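\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\sC}{\mathsf C}
\newcommand{\trn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Quasilinear fractional Schr\"odinger equation]{On the quasilinear fractional Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasilinear dispersive equations, non-local operators, non-trapping}
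\subjclass{Primary: 35Q55. Secondary: 35R11, 35S50}

\begin{abstract}
We establish the local theory for $i\partial_tu+L(x,t,u)^\alpha u+P(u)=0$, $0<\alpha<1$, where $L$ is a divergence form elliptic operator whose coefficients depend on the solution. This problem was posed by Kenig, Pilod, Ponce and Vega. For $\alpha\le1/2$ it is well-posed for all data in $H^s(\R^n)$, $s>n/2+2\alpha$. For $\alpha>1/2$ it is well-posed, at the same regularity, for decaying data whose metric is non-trapping. The threshold $\alpha=1/2$ is sharp. Above it a Mizohata type condition on the datum is necessary, and there are equations for which the generic datum in $H^s$ has no solution. The proofs rest on a paralinearization formula for $L(x,t,u)^\alpha u$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the initial value problem (IVP) for the quasilinear fractional Schr\"odinger equation
\begin{equation}\label{ivp}
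\begin{cases}
i\partial_t u+L(x,t,u)^{\alpha}u+P(u)=0, & t\in\R,\ x\in\R^n,\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
with $0<\alpha<1$. At each time
\begin{equation}\label{L}
L(x,t,u)v=-\dv\big(a(x,t,u(x,t))\nabla v\big)+c(x,t,u(x,t))\,v
\end{equation}
is a non-negative self-adjoint operator on $L^2(\R^n)$, and its power is defined by the spectral theorem. Smoothness in a complex variable is meant in the real sense, so $a$, $c$ and $P$ may also depend on $\bar u$.

Three neighboring problems have been studied:

- When $L$ has constant coefficients, \eqref{ivp} is the semilinear equation of fractional quantum mechanics \cite{La}, which also models water waves \cite{IoPu}. For its well-posedness see, for instance, \cite{HoSi}.

- When $L=L(x)$ is asymptotically flat and independent of $t$ and $u$, Kenig, Pilod, Ponce and Vega \cite{KPPV} proved local well-posedness in $H^s$, $s>n/2$. Their argument uses that $e^{itL^\alpha}$ commutes with the powers of $L$. In the remarks following their Theorem 1.1 they present that work as a first step towards \eqref{ivp}, which they leave open.

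- When $\alpha=1$ the equation is local. Large data well-posedness under decay and non-trapping assumptions is due to Kenig, Ponce and Vega \cite{KPV}. It was extended to non-elliptic operators in \cite{KPRV}, and to low regularity in \cite{MMT}, \cite{PT}. These works build on the smoothing estimates of \cite{CKS}, \cite{Do}.
\vskip.1in

To our knowledge there is no previous existence result for \eqref{ivp} with $L$ depending on $u$. We shall prove well-posedness for every $\alpha\in(0,1)$, and show that the theory changes at $\alpha=1/2$.

Our standing assumptions are the following. The real symmetric matrix $a(x,t,z)$, the real function $c(x,t,z)$ and the function $P(z)$ are smooth, $P(0)=0$, and for each $K>0$
\begin{equation}\label{hyp}
\begin{gathered}
\text{$a$, $c$ and all their derivatives are bounded on }\{|z|\le K\},\\
a\ge\lambda_KI\ \text{ on this set for some }\lambda_K>0,\qquad c\ge0 .
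\end{gathered}
\end{equation}
If $n=1$ and $\alpha\le1/4$, we also assume that $c$ is independent of $z$ or that $\inf c>0$. Throughout the paper
\begin{equation}\label{s}
s>\frac n2+2\alpha .
\end{equation}
A \emph{solution} on a compact interval $I$ is a function in $L^\infty(I:H^s)\cap C(I:L^2)$ which satisfies \eqref{ivp} in the sense of distributions. Given a space $Y\subseteq H^s$, we say that \eqref{ivp} is \emph{locally well-posed in $Y$ at $\phi$} if there are $T>0$ and a neighborhood $\mathcal V$ of $\phi$ in $Y$ such that:
\begin{itemize}
\item each $u_0\in\mathcal V$ has a solution $u\in C([-T,T]:Y)\cap C^1([-T,T]:H^{s-2\alpha})$;
\item any solution with datum $u_0$ agrees with $u$ where both are defined;
\item the map $u_0\mapsto u$ is continuous from $\mathcal V$ to $C([-T,T]:Y)$, and is Lipschitz from the $L^2$ norm to the $C([-T,T]:L^2)$ norm.
\end{itemize}

\begin{theorem}\label{T1}
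Assume one of the following:
\begin{enumerate}
\item[(a)] $0<\alpha\le1/2$;
\item[(b)] $1/2<\alpha<1$ and $a=A(x,t)+\gamma(z)B(x,t)$. Here $\gamma$ is real and smooth, $A$ and $B$ are real symmetric matrices, bounded with all their derivatives, $B$ is uniformly positive definite, and the Poisson bracket of $A\xi\cdot\xi$ and $B\xi\cdot\xi$ vanishes.
\end{enumerate}
Then \eqref{ivp} is locally well-posed in $H^s(\R^n)$ at every $\phi\in H^s(\R^n)$, with $T=T(\|\phi\|_{s,2})$.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item No smallness, decay, flatness at infinity or non-trapping is required. For $\alpha=1/2$, \eqref{s} is the classical condition $s>n/2+1$ for quasilinear hyperbolic systems. For $\alpha<1/2$ the metric need not be Lipschitz.
\item Case (b) contains the isotropic equations $a=\gamma(u)I$. It also contains every $a=a(x,t)$, and so covers the time dependent operators mentioned in \cite{KPPV}.
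\end{enumerate}
\end{remark}

Next, let $\alpha>1/2$ and let $a$ be general. We work in the weighted space $X$ with norm
\begin{equation}\label{X}
\begin{gathered}
\|f\|_X=\|f\|_{s,2}+\|\jx^rf\|_{\sigma,2},\\
1<r<2\alpha,\qquad \frac n2+1<\sigma<s-(2\alpha-1)r .
\end{gathered}
\end{equation}
Such $r$ and $\sigma$ exist precisely when \eqref{s} holds. We assume that for some $\kappa_0>0$
\begin{equation}\label{flat}
|a(x,t,0)-I|+\jx\,|\nabla_xa(x,t,0)|\lesssim\jx^{-\kappa_0}.
\end{equation}
Let $a_\phi(x)=a(x,0,\phi(x))$ and $\ell_\phi=a_\phi\xi\cdot\xi$. We call $\phi$ \emph{non-trapping} if the system $\dot x=\partial_\xi\ell_\phi$, $\dot\xi=-\partial_x\ell_\phi$ has no solution on $\R$ with $\xi\neq0$ and $x$ bounded.

\begin{theorem}\label{T2}
Let $1/2<\alpha<1$ and assume \eqref{flat}. Then \eqref{ivp} is locally well-posed in $X$ at every non-trapping $\phi\in X$.
\end{theorem}

\begin{remark}\leavevmode
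\begin{enumerate}
\item The theorem applies to all data in $X$ if $n=1$, and to all small data in $X$ if $a(x,0,0)=I$.
\item As $\alpha\uparrow1$, \eqref{s} becomes the condition $s>n/2+2$ of \cite{MMT} for quadratic interactions. In our range $a_\phi$ may fail to be $C^{1,1}$, and we do not assume that its geodesics are unique.
\end{enumerate}
\end{remark}

The additional hypotheses of Theorem \ref{T2} cannot be dropped. For $\phi\in C_0^\infty(\R^n)$ define the $1$-form
\[
\omega_\phi=2\,a_\phi^{-1}\re\big[(\partial_za)(x,0,\phi)\nabla\phi\big]\cdot dx .
\]
When $a=a(z)$ it equals $a_\phi^{-1}\dv a_\phi\cdot dx$. Let $\mathcal M(\phi)$ be the supremum of $|\int_\Gamma\omega_\phi|$ over all parametrized geodesic arcs $\Gamma$ of the metric $a_\phi^{-1}$.

\begin{theorem}\label{T3}
Let $1/2<\alpha<1$, let $Y$ be $H^s$ or $X$, and let $\phi\in C_0^\infty(\R^n)$. Suppose there are $T,K,\eta>0$ such that every $u_0\in C_0^\infty$ with $\|u_0-\phi\|_Y<\eta$ has a solution on $[0,T]$ with $\sup_t\|u(t)\|_{s,2}\le K$. Then
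\[
\mathcal M(\phi)\le4\alpha\log(CK/\eta),
\]
where $C$ depends only on $s$ and the ellipticity constants of $a_\phi$.
\end{theorem}

In particular, well-posedness fails at $\phi$ if $\omega_\phi$ has non-zero integral over one closed geodesic.

\begin{corollary}\label{C}
Let $n\ge2$, $1/2<\alpha<1$ and
\begin{equation}\label{model}
a(z)=e^{\re z}\operatorname{diag}\big(e^{\im z},1,\dots,1\big),
\end{equation}
with any $c$ and $P$ as above. Let $\mathcal E$ be the set of $u_0\in H^s$ which have a solution on $[0,T]$ for some $T>0$. Then
\begin{enumerate}
\item $\mathcal E$ is of first category in $H^s(\R^n)$;
\item there is a non-empty open set $\mathcal U\subset X$ such that $\mathcal E\cap\mathcal U$ is of first category in $X$.
\end{enumerate}
\end{corollary}

\begin{remark}\leavevmode
\begin{enumerate}
\item For \eqref{model} with $\alpha\le1/2$ we have $\mathcal E=H^s$, by Theorem \ref{T1}. So the threshold $1/2$ is sharp. Above it, (1) shows that decay is needed even for small data, and (2) shows that decay without non-trapping is not enough.
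\item Theorem \ref{T3} is a non-linear and non-local version of the necessary conditions of Mizohata \cite{Mi} and Ichinose \cite{Ic} for linear Schr\"odinger equations. A related mechanism was used by Jeong and Oh \cite{JO} to prove non-existence for degenerate local equations in one dimension.
\item We do not claim that the bound on $\mathcal M$ is sufficient, nor that \eqref{s} is optimal. Corollary \ref{C} does not exclude solutions which instantly leave $H^s$.
\end{enumerate}
\end{remark}

All these results come from a description of the non-linear operator
\[
N(u)=iL(x,t,u)^\alpha u+iP(u).
\]
Let $T_g$ be the paradifferential operator with symbol $g$ (see Section \ref{sec:para}). With $a$ and its derivatives evaluated at $(x,t,u)$, set
\begin{gather*}
\ell=a\xi\cdot\xi,\qquad p=\ell^\alpha,\qquad b=(\partial_za)\nabla u,\qquad\tilde b=(\partial_{\bar z}a)\nabla u,\\
\beta=\ell^{\alpha-1}b\cdot\xi,\qquad\tilde\beta=\ell^{\alpha-1}\tilde b\cdot\xi,\qquad T^w_g=T_{g-\frac i2\partial_x\cdot\partial_\xi g},\qquad\Lambda=T^w_p .
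\end{gather*}
\emph{When $\alpha<1/2$ we set instead $b=\tilde b=0$ and $T_g^w=T_g$.} Define
\[
\cA[u]w=i\Lambda w+T_\beta w+T_{\tilde\beta}\bar w+iT_{\partial_zP(u)}w+iT_{\partial_{\bar z}P(u)}\bar w .
\]

\begin{theorem}\label{T4}
For every sufficiently small $\delta>0$, and for $\|u\|_{s,2},\|u'\|_{s,2}\le K$,
\begin{gather}
\|N(u)-\cA[u]u\|_{s+\delta,2}\le C(K),\label{para1}\\
\|N(u)-N(u')-\cA[u](u-u')\|_2\le C(K)\|u-u'\|_2 .\label{para2}
\end{gather}
\end{theorem}

The term $T_\beta$ has order $2\alpha-1$, and $\re\beta$ amplifies wave packets as they move along geodesics. This is the source of the threshold $1/2$. Theorem \ref{T4} plays the role that the paralinearization of the Dirichlet--Neumann operator plays for water waves \cite{ABZ}. Its proof adapts Seeley's resolvent construction \cite{Se} to rough coefficients.

Section 2 contains the analysis of $L^\alpha$ and the proof of Theorem \ref{T4}. Section 3 gives energy estimates for $\cA[u]$. Theorems \ref{T1} and \ref{T2} are proved in Section 4, and Theorem \ref{T3} and Corollary \ref{C} in Section 5.

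\subsection{Notation}
We write $J^\mu=(1-\Delta)^{\mu/2}$, $\|f\|_{\mu,2}=\|J^\mu f\|_2$ and $\jx=(1+|x|^2)^{1/2}$. The space $C^\varrho$ is the H\"older space of bounded functions, and $C_b^\infty$ consists of the functions bounded with all their derivatives. Also, $H_g=\partial_\xi g\cdot\partial_x-\partial_xg\cdot\partial_\xi$ and $\sC w=\bar w$. An operator has \emph{order $m$} if it is bounded from $H^{\mu+m}$ to $H^\mu$ for every $\mu$. The symbols $\lesssim$ and $\sim$ have their usual meaning.

\section{Paradifferential theory for $L^\alpha$}

We fix $\rho$ and $\delta$ with
\begin{equation}\label{rho}
2\alpha<\rho<\min\{2,s-n/2\},\qquad\rho<1\ \text{ if }\alpha<1/2,\qquad0<\delta<\rho-2\alpha .
\end{equation}
Thus $H^s\subset C^\rho$, and $\rho>1$ exactly when $\alpha\ge1/2$.

\subsection{Paradifferential calculus}\label{sec:para}
Let $\chi$ be a smooth radial function with $0\le\chi\le1$, equal to $1$ on $\{|\xi|\le1.1\}$ and to $0$ on $\{|\xi|\ge1.9\}$. Put $S_j=\chi(2^{-j}D)$ and $\Delta_j=S_j-S_{j-1}$. The class $\Gamma^m_\varrho$ consists of the symbols with $\|\partial_\xi^\nu g(\cdot,\xi)\|_{C^\varrho}\le C_\nu|\xi|^{m-|\nu|}$ for $|\xi|\ge1$, where $C^\varrho$ is replaced by $W^{\varrho,\infty}$ for $\varrho=0,1$. We set
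\[
T_g=\sum_{j\ge3}(S_{j-3}g)(x,D)\Delta_j,
\]
so $T_1=I-S_2$. Let $\cH^s=C_b^\infty+H^s$. We use the following standard facts; see \cite{Bo}, \cite[Chapters 5, 6]{Me}, \cite[Section 2]{ABZ}. In (P1) and (P2) the bounds are linear in finitely many seminorms of each symbol.

\smallskip
(P1) If $g\in\Gamma^m_0$, then $T_g$ has order $m$. If all $x$-derivatives of $g$ are in $\Gamma^m_0$, then $T_g-g(x,D)(I-S_2)$ is smoothing. Also, $[\partial_j,T_g]=T_{\partial_jg}$ and $\sC T_g=T_{\bar g(x,-\xi)}\sC$.

\smallskip
(P2) Let $g\in\Gamma^m_\varrho$, $h\in\Gamma^{m'}_\varrho$, $0<\varrho<2$. The operators
\[
T_gT_h-T_{gh-i\partial_\xi g\cdot\partial_xh}\qquad\text{and}\qquad T_g^*-T_{\bar g-i\partial_x\cdot\partial_\xi\bar g}
\]
have orders $m+m'-\varrho$ and $m-\varrho$. The terms containing $\partial_x$ are omitted if $\varrho\le1$.

\smallskip
(P3) If $g\in H^{s_1}$ and $0<\varrho<s_1-n/2$, then $g-T_g:H^{\mu-\varrho}\to H^\mu$ for $0\le\mu\le s_1$. If $f\in C^\varrho$ and $g\in H^{s_1}$ with $\varrho,s_1>0$, then $fg-T_fg-T_gf\in H^{s_1+\varrho}$. Elements of $\cH^s$ are multipliers of $H^\mu$ for $|\mu|\le s$.

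\smallskip
(P4) Let $F(x,z)$ be smooth, with all derivatives bounded for $z$ bounded, and let $u\in H^s$. Then $F(x,u)-F(x,0)$ belongs to $H^s$, and it differs from $T_{\partial_zF}u+T_{\partial_{\bar z}F}\bar u$ by an element of $H^{s+\rho}$. Both norms are bounded in terms of $\|u\|_{s,2}$.

\smallskip
By (P2), $\Lambda^*-\Lambda$ has order $2\alpha-\rho<0$.

\subsection{The Sobolev scale of $L$}
In the linear statements of this section $L=-\dv(a\nabla\cdot)+c$, where $a$ and $c$ range over a bounded subset of $\cH^s$, $a\ge\lambda_0I$ and $c\ge0$. All constants are uniform over such a set. By (P4) this covers \eqref{L} for $u$ bounded in $H^s$. Let
\[
L_\sharp=-\dv(T_a\nabla\cdot),\qquad M=L-L_\sharp,\qquad R_\lambda=(L+\lambda)^{-1}.
\]
If $\rho>1$ then $L_\sharp=T^w_\ell$. If $\rho<1$ then $L_\sharp-T_\ell$ has order $2-\rho$. By (P1) and (P3),
\begin{equation}\label{M}
M:H^{\mu+1-\rho}\to H^{\mu-1},\qquad0\le\mu\le s .
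\end{equation}

\begin{lemma}\label{scale}
For $-1\le\mu\le s+1$, $(1+L)^{\mu/2}$ is an isomorphism of $H^\mu$ onto $L^2$.
\end{lemma}

\begin{proof}
The form domain of $L$ is $H^1$, so interpolation and duality give the case $|\mu|\le1$. It then suffices to show that $1+L:H^\mu\to H^{\mu-2}$ is an isomorphism for $1\le\mu\le s+1$. It is bounded by \eqref{M}. Conversely, suppose that $(1+L)f\in H^{\mu-2}$ and $f\in H^\nu$ with $1\le\nu<\mu$. By \eqref{M}, $L_\sharp f\in H^{\min\{\mu,\nu+\rho\}-2}$. Since $T_{1/\ell}L_\sharp-I$ has order $-\min\{\rho,1\}$, we get $f\in H^{\min\{\mu,\nu+\rho,\nu+1\}}$, with the corresponding bound. Starting from $\nu=1$, we reach $\mu$ in finitely many steps.
\end{proof}

By the spectral theorem it follows that, for $\lambda\ge1$, $0\le\theta\le1$ and $-1\le\mu\le\mu+2\theta\le s+1$,
\begin{equation}\label{res}
\|R_\lambda\|_{H^\mu\to H^{\mu+2\theta}}\lesssim\lambda^{\theta-1},\qquad\|LR_\lambda\|_{H^{\mu+2\theta}\to H^\mu}\lesssim\lambda^{-\theta}.
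\end{equation}
With $k_\alpha=\pi^{-1}\sin\pi\alpha$ we have
\begin{equation}\label{bal}
L^\alpha f=k_\alpha\int_0^\infty\lambda^{\alpha-1}(I-\lambda R_\lambda)f\,d\lambda .
\end{equation}
For $f\in H^\rho$ the integrand has $L^2$ norm $O(\lambda^{\alpha-1}\min\{1,\lambda^{-\rho/2}\})$. If the coefficients of $L_j$ converge pointwise to those of $L$, then $(L_j-L)g\to0$ in $H^{-1}$ for $g\in H^1$, so the resolvents converge strongly. By dominated convergence,
\begin{equation}\label{strong}
L_j^\alpha f\to L^\alpha f\quad\text{in }L^2,\qquad f\in H^\rho .
\end{equation}

\subsection{The symbol of $L^\alpha$}
Put $G=k_\alpha\int_1^\infty\lambda^{\alpha-1}R_\lambda\,d\lambda$ if $\alpha\ge1/2$, and $G=0$ if $\alpha<1/2$.

\begin{proposition}\label{symbol}\leavevmode
\begin{enumerate}
\item $L^\alpha-\Lambda$ extends to a bounded operator on $H^\mu$ for $0\le\mu\le\min\{s,s+1-\rho\}$.
\item $\|L^\alpha f-\Lambda f-GMf\|_{s+\delta,2}\lesssim\|f\|_{s,2}$.
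\item If $\alpha\ge1/2$, then $G-T_{\ell^{\alpha-1}}:H^{\mu-1}\to H^{\mu+\delta}$ for $0\le\mu\le s$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\lambda\ge1$ and $r_\lambda=(\ell+\lambda)^{-1}$. For $0\le\theta\le1$, the symbol $r_\lambda$ is $O(\lambda^{\theta-1})$ in $\Gamma_\rho^{-2\theta}$, and $\ell r_\lambda$ is $O(\lambda^{-\theta})$ in $\Gamma_\rho^{2\theta}$. Define
\[
Q_\lambda=T^w_{r_\lambda}+\lambda^{-1}S_2,\qquad E_\lambda=(L_\sharp+\lambda)Q_\lambda-I .
\]
Then $Q_\lambda$ has order $-2\theta$ with norm $O(\lambda^{\theta-1})$, and $I-\lambda Q_\lambda=T^w_{\ell r_\lambda}$ has order $2\theta$ with norm $O(\lambda^{-\theta})$.

We apply (P2) to $E_\lambda=L_\sharp Q_\lambda-T^w_{\ell r_\lambda}$. The principal symbols cancel. When $\rho>1$ the next term is
\[
-\tfrac i2\big[(\ell+\lambda)\,\partial_x\!\cdot\!\partial_\xi r_\lambda+r_\lambda\,\partial_x\!\cdot\!\partial_\xi\ell+2\,\partial_\xi\ell\cdot\partial_xr_\lambda\big]=-\tfrac i2\,\partial_x\!\cdot\!\partial_\xi\big[(\ell+\lambda)r_\lambda\big]=0 ,
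\]
where we used $\partial_x\ell\cdot\partial_\xi r_\lambda=\partial_\xi\ell\cdot\partial_xr_\lambda$. Hence $E_\lambda$ has order $2-2\theta-\rho$ with norm $O(\lambda^{\theta-1})$. Taking $\theta=1-\rho/2$, we see that $E_\lambda$ has order $0$ with norm $O(\lambda^{-\rho/2})$. Moreover,
\begin{equation}\label{RQ}
R_\lambda=Q_\lambda-R_\lambda(E_\lambda+MQ_\lambda).
\end{equation}

Let $F(y)=k_\alpha\int_0^1\lambda^\alpha(y+\lambda)^{-1}d\lambda$, so that $0\le F(y)\lesssim(1+y)^{-1}$ for $y\geq0$. We insert \eqref{RQ} in the part $\lambda\ge1$ of \eqref{bal}, and compare with the same formula for the number $\ell^\alpha$. This gives
\begin{equation}\label{expand}
L^\alpha-\Lambda=\Big[T^w_{F(\ell)}-F(L)+\frac{k_\alpha}\alpha S_2\Big]+k_\alpha\int_1^\infty\lambda^\alpha R_\lambda(E_\lambda+MQ_\lambda)\,d\lambda .
\end{equation}
Let $0\le\mu\le s$. The bracket maps $H^\mu$ to $H^{\mu+1}$. By \eqref{res}, $R_\lambda E_\lambda:H^\mu\to H^{\mu+\delta}$ has norm $O(\lambda^{-1+(\delta-\rho)/2})$. Since $\delta<\rho-2\alpha$, this is integrable against $\lambda^\alpha d\lambda$. It remains to consider $R_\lambda MQ_\lambda$.

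If $\rho<1$, we factor it as $H^\mu\to H^{\mu+1-\rho}\to H^{\mu-1}\to H^{\mu+\delta}$. The norm is
\[
O\big(\lambda^{-(1+\rho)/2}\lambda^{(\delta-1)/2}\big)=O\big(\lambda^{-1+(\delta-\rho)/2}\big),
\]
which proves (1) and (2) in this case.

Let $\rho>1$. For $\mu\le s+1-\rho$ the factorization $H^\mu\to H^\mu\to H^{\mu+\rho-2}\to H^\mu$ gives the norm $O(\lambda^{-1-\rho/2})$, which proves (1). For (2) we write
\[
\lambda^\alpha R_\lambda MQ_\lambda f=\lambda^{\alpha-1}R_\lambda Mf-\lambda^{\alpha-1}R_\lambda M(I-\lambda Q_\lambda)f .
\]
The first term contributes $GMf$ to \eqref{expand}. For the second we use $H^s\to H^{s+1-\rho}\to H^{s-1}\to H^{s+\delta}$, and obtain the integrable bound $\lambda^{\alpha-1}\lambda^{(1-\rho)/2}\lambda^{(\delta-1)/2}\|f\|_{s,2}$.

For (3), note that $Q_\lambda:H^{\mu-1}\to H^{\mu+1-\rho}$ has norm $O(\lambda^{-\rho/2})$. By \eqref{M}, \eqref{res} and \eqref{RQ}, so has $R_\lambda-Q_\lambda:H^{\mu-1}\to H^{\mu+1}$, and this is integrable against $\lambda^{\alpha-1}d\lambda$. Finally, $k_\alpha\int_1^\infty\lambda^{\alpha-1}r_\lambda\,d\lambda-\ell^{\alpha-1}\in\Gamma^{-2}_\rho$, and $T^w_{\ell^{\alpha-1}}-T_{\ell^{\alpha-1}}$ has order $2\alpha-3<-1-\delta$.
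\end{proof}

\subsection{Dependence on the coefficients}

\begin{lemma}\label{diff}
Let $L_1,L_2$ be two operators as above, and let $G_1$ be the operator $G$ associated to $L_1$. If $n=1$ and $\alpha\le1/4$, assume that $c_1=c_2$ or that $c_1,c_2\ge c_0>0$. Then
\[
\|(L_1^\alpha-L_2^\alpha)f-G_1(L_1-L_2)f\|_2\lesssim D_{12}\|f\|_{s,2},
\]
where $D_{12}=\|a_1-a_2\|_2+\|\sqrt{c_1}-\sqrt{c_2}\|_2$.
\end{lemma}

\begin{proof}
Let $\|f\|_{s,2}=1$. By \eqref{bal},
\[
(L_1^\alpha-L_2^\alpha)f=k_\alpha\int_0^\infty\lambda^\alpha R_{1,\lambda}(L_1-L_2)R_{2,\lambda}f\,d\lambda .
\]

\underline{Case $\lambda\ge1$.} Since $H^{s+1-\rho}\subset W^{1,\infty}$,
\[
\|R_{1,\lambda}(L_1-L_2)g\|_2\lesssim\lambda^{-1/2}\|(L_1-L_2)g\|_{-1,2}\lesssim D_{12}\lambda^{-1/2}\|g\|_{s+1-\rho,2}.
\]
If $\rho<1$ we take $g=R_{2,\lambda}f$. If $\rho>1$ we take $g=R_{2,\lambda}f-\lambda^{-1}f=-\lambda^{-1}L_2R_{2,\lambda}f$, and the term $\lambda^{-1}f$ produces $G_1(L_1-L_2)f$. In both cases $\|g\|_{s+1-\rho,2}\lesssim\lambda^{-(1+\rho)/2}$ by \eqref{res}, and the integral converges.

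\underline{Case $\lambda\le1$.} Let $g=R_{2,\lambda}f$ and $h=R_{1,\lambda}f'$, with $\|f'\|_2=1$. We have to estimate
\[
\mathcal I_\lambda=\int(a_1-a_2)\nabla g\cdot\nabla\bar h+(c_1-c_2)g\bar h\,dx .
\]
The norms $\|g\|_2$, $\|h\|_2$ are at most $\lambda^{-1}$, and
\[
\|\nabla g\|_2+\|\sqrt{c_2}\,g\|_2+\|\nabla h\|_2+\|\sqrt{c_1}\,h\|_2\lesssim\lambda^{-1/2}.
\]
We use $\|S_0g\|_\infty\lesssim\|g\|_2^{1-\theta}\|\nabla g\|_2^\theta$, which holds with $\theta=1/2$ if $n=1$, and with any $\theta\in[0,1)$ if $n\ge2$. It gives
\[
\|S_0g\|_\infty+\|S_0h\|_\infty\lesssim\lambda^{\theta/2-1},\qquad\|(I-S_0)g\|_2+\|(I-S_0)h\|_2\lesssim\lambda^{-1/2}.
\]
Also, $L_2g$ is bounded in $H^s\subset L^\infty$. The interior estimates for equations with H\"older coefficients \cite[Theorems 8.17, 8.32]{GT} then give
\[
\|g\|_{W^{1,\infty}}\lesssim\sup_x\|g\|_{L^2(B_1(x))}+\|L_2g\|_\infty\lesssim\lambda^{\theta/2-1}.
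\]
Since $c_1-c_2=(\sqrt{c_1}-\sqrt{c_2})(\sqrt{c_1}+\sqrt{c_2})$, we obtain
\begin{align*}
|\mathcal I_\lambda|\lesssim{}&D_{12}\|g\|_{W^{1,\infty}}\big(\|\nabla h\|_2+\|\sqrt{c_1}\,h\|_2+\|(I-S_0)h\|_2\big)\\
&+D_{12}\|\sqrt{c_2}\,g\|_2\|S_0h\|_\infty\ \lesssim\ D_{12}\lambda^{(\theta-3)/2}.
\end{align*}
This is integrable against $\lambda^\alpha d\lambda$ if $\alpha>(1-\theta)/2$, which covers $n\ge2$ and $\alpha>1/4$.

If $n=1$ and $c_1=c_2$, then $\|g'\|_\infty\lesssim\|a_2g'\|_{1,2}\lesssim\lambda^{-1/2}$, because $(a_2g')'=c_2g-L_2g$. Hence $|\mathcal I_\lambda|\lesssim D_{12}\lambda^{-1}$, which suffices. If $c_1,c_2\ge c_0$, all the norms above are bounded uniformly in $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
The terms involving $P$ are handled by (P4) in \eqref{para1}, and they are $O(\|u-u'\|_2)$ in \eqref{para2}. We therefore ignore them.

For $\alpha<1/2$, \eqref{para1} is Proposition \ref{symbol}(2). For $\alpha\ge1/2$, parts (2) and (3) give $L^\alpha u=\Lambda u+T_{\ell^{\alpha-1}}Mu$ modulo $H^{s+\delta}$. By (P1)--(P4),
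\[
(a-T_a)\nabla u=T_bu+T_{\tilde b}\bar u\quad\text{modulo }H^{s+\rho-1}.
\]
Also $cu\in H^s$. Thus $Mu=-\dv(T_bu+T_{\tilde b}\bar u)$ modulo $H^{s+\rho-2}$, a space which $T_{\ell^{\alpha-1}}$ maps into $H^{s+\delta}$. Since $b,\tilde b\in C^{\rho-1}$, (P2) gives
\begin{equation}\label{beta}
-iT_{\ell^{\alpha-1}}\dv(T_b\,\cdot+T_{\tilde b}\sC\,\cdot)=T_\beta+T_{\tilde\beta}\sC\quad\text{modulo order }2\alpha-\rho .
\end{equation}
This proves \eqref{para1}.

For \eqref{para2}, let $v=u-u'$ and let $L_1,L_2$ correspond to $u,u'$. The square root of a non-negative $C^2$ function is locally Lipschitz, so $D_{12}\lesssim\|v\|_2$. By Proposition \ref{symbol}(1) and Lemma \ref{diff},
\[
L_1^\alpha u-L_2^\alpha u'=\Lambda v+G_1(L_1-L_2)u'+O_{L^2}(\|v\|_2).
\]
This completes the proof if $\alpha<1/2$. If $\alpha\ge1/2$, Proposition \ref{symbol}(3) with $\mu=0$ replaces the middle term by $-T_{\ell^{\alpha-1}}\dv((a_1-a_2)\nabla u')$. Taylor's formula at $u$ and $\nabla u'=\nabla u-\nabla v$ give
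\[
(a_1-a_2)\nabla u'=bv+\tilde b\bar v+e .
\]
Here $e$ is a sum of terms $v_1v_2$ and $v_1\partial_jv_2$, with $v_1,v_2\in\{v,\bar v\}$ and coefficients in $C^{\rho-1}$. In Bony's decomposition of these products we estimate the factor of higher frequency in $L^\infty$ and the other in $L^2$. This yields
\[
\|\Delta_k(v_1v_2)\|_2+\|\Delta_k(v_1\partial_jv_2)\|_2\lesssim2^{-k(\rho-1)}\|v\|_{C^\rho}\|v\|_2 .
\]
As $0\le2\alpha-1<\rho-1$, we get $\|e\|_{2\alpha-1,2}\lesssim\|v\|_2$. The same bound holds for $(b-T_b)v$ and $(\tilde b-T_{\tilde b})\bar v$, by (P3) with $s_1=s-1$. Since $T_{\ell^{\alpha-1}}\dv$ has order $2\alpha-1$, \eqref{para2} follows from \eqref{beta}. \qed

\subsection{Commutators with weights}

\begin{lemma}\label{comm}
Let $\alpha>1/2$, $0<\kappa<2\alpha-1$ and $0\le\mu\le s+1-\rho$. Let $\varphi$ be smooth, with $|\partial^\nu\varphi|\le C_\nu\jx^\kappa$ for $|\nu|\ge1$. Then, for $f\in C_0^\infty$,
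\[
\|[\varphi,L^\alpha]f\|_{\mu,2}+\|[\varphi,J^\rho]f\|_{\mu,2}\le C\|\jx^\kappa f\|_{\mu+\rho-1,2},
\]
where $C$ is at most a constant times the sum of finitely many $C_\nu$.
\end{lemma}

\begin{proof}
The operator $[\varphi,J^\rho]\jx^{-\kappa}$ has a symbol in $S^{\rho-1}_{1,0}$, which gives the second bound. Put $\mu'=\mu+\rho-1\in(0,s]$ and $\lambda_*=\min\{\lambda,1\}$.

\underline{Claim:} for every $\kappa\ge0$ and $\lambda>0$,
\begin{equation}\label{wres}
\lambda\|\jx^\kappa R_\lambda f\|_{\mu',2}+\lambda^{1/2}\|\jx^\kappa\nabla R_\lambda f\|_2\lesssim\lambda_*^{-\kappa/2}\|\jx^\kappa f\|_{\mu',2}.
\end{equation}

We conjugate as in \cite{CT}. Let $m=(C_1^2/\lambda_*+|x|^2)^{\kappa/2}$ with $C_1$ large, and $\vartheta=\nabla\log m$. Then $\vartheta$ and its derivatives are $O(\lambda_*^{1/2}/C_1)$, and $mLm^{-1}=L+V$, where
\[
Vg=\dv(a\vartheta g)+a\vartheta\cdot\nabla g-(a\vartheta\cdot\vartheta)g .
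\]
The first two terms form an antisymmetric operator. Hence, for $C_1$ large,
\[
\re\langle(L+V+\lambda)g,g\rangle\ge\lambda_0\|\nabla g\|_2^2+\tfrac\lambda2\|g\|_2^2 .
\]
By the Lax--Milgram lemma, $(L+V+\lambda)g=mf$ has a solution in $H^1$ with $\lambda\|g\|_2+\lambda^{1/2}\|\nabla g\|_2\lesssim\|mf\|_2$. By uniqueness for $L+\lambda$, $g=mR_\lambda f$.

For $0\le\nu\le s$ the operator $V:H^\nu\to H^{\nu-1}$ has norm $O(1/C_1)$. The identity $g=R_1(mf-Vg+(1-\lambda)g)$ shows by iteration that $g\in H^{\mu'}$. For $\lambda\le1$ it also gives $\|g\|_{\mu',2}\lesssim\|mf\|_{\mu',2}+\|g\|_2$. For $\lambda\ge1$ we use $g=R_\lambda(mf-Vg)$ and absorb the term $R_\lambda Vg$. In both cases $\lambda\|g\|_{\mu',2}\lesssim\|mf\|_{\mu',2}$. The functions $\jx^\kappa/m$ and $\lambda_*^{\kappa/2}m/\jx^\kappa$ are bounded in $C_b^\infty$, so \eqref{wres} follows.

Now $[\varphi,L^\alpha]f=-k_\alpha\int_0^\infty\lambda^\alpha h_\lambda\,d\lambda$, where
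\[
h_\lambda=R_\lambda[L,\varphi]R_\lambda f,\qquad[L,\varphi]g=-\dv(g\,a\nabla\varphi)-a\nabla\varphi\cdot\nabla g .
\]
Normalize $\|\jx^\kappa f\|_{\mu',2}=1$. By \eqref{wres}, $\|[L,\varphi]R_\lambda f\|_{\mu'-1,2}\lesssim\lambda^{-1}\lambda_*^{-\kappa/2}$. For $\lambda\ge1$, \eqref{res} then gives $\|h_\lambda\|_{\mu,2}\lesssim\lambda^{-1-\rho/2}$.

For $\lambda\le1$, the $L^2$ operator norms of $R_\lambda\dv$ and $R_\lambda$ are $O(\lambda^{-1/2})$ and $O(\lambda^{-1})$. So \eqref{wres} gives $\|h_\lambda\|_2\lesssim\lambda^{-(3+\kappa)/2}$. The same bound holds in $H^\mu$, because $h_\lambda=R_1([L,\varphi]R_\lambda f+(1-\lambda)h_\lambda)$. Both bounds are integrable against $\lambda^\alpha d\lambda$, since $\rho>2\alpha$ and $\kappa<2\alpha-1$.
\end{proof}

\section{Estimates for the linear equation}

We fix $\phi$ as in Theorem \ref{T1} or Theorem \ref{T2}. In the first case let $Y=H^s$ and $\trn f=\|f\|_{C^\rho}$. In the second case we may assume $\kappa_0\le r-1$. We then fix $1<r_0<1+\kappa_0$, and let $Y=X$ and
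\[
\trn f=\|f\|_{C^\rho}+\|\jx^{r_0}f\|_{C^1}.
\]
Since $\rho<s-n/2$, $r_0<r$ and $\sigma>n/2+1$, there is $\theta>0$ such that
\begin{equation}\label{interp}
\trn f\lesssim\|f\|_\infty^\theta\|f\|_Y^{1-\theta}.
\end{equation}
We call $u\in C([0,T]:C^\rho)\cap C^1([0,T]:L^\infty)$ \emph{$\eta$-admissible} if
\[
T\le\eta,\qquad\sup_{[0,T]}\trn{u(t)-\phi}\le\eta,\qquad\int_0^T\|\partial_tu\|_\infty\,dt\le1 .
\]

\begin{proposition}\label{lin}
There are $\eta\in(0,1]$ and constants $C_\mu$, $\mu\in\R$, with the following property. Let $u$ be $\eta$-admissible and $0\le\epsilon\le1$. Let $w\in C([0,T]:H^\mu)\cap L^2([0,T]:H^{\mu+\rho/2})$ solve
\[
\partial_tw=-\epsilon J^\rho w+\cA[u]w+f .
\]
Then
\begin{equation}\label{energy}
\sup_{[0,T]}\|w(t)\|_{\mu,2}\le C_\mu\Big(\|w(0)\|_{\mu,2}+\int_0^T\|f\|_{\mu,2}\,dt\Big).
\end{equation}
The same holds with $i\Lambda$ in place of $\cA[u]$. In the setting of Theorem \ref{T1}, $\eta=1$ and $C_\mu$ depends on $\phi$ only through $\|\phi\|_{s,2}$.
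\end{proposition}

\subsection{A conjugation identity}
Let $\alpha>1/2$. As in \cite{KPV}, we first remove the term $T_{\tilde\beta}\bar w$. Set
\[
d=\frac{\tilde b\cdot\xi}{2i\ell}\in\Gamma^{-1}_{\rho-1},\qquad\cD=I+T_d\,\sC .
\]

\begin{lemma}\label{conj}
Let $u\in C([0,T]:C^\rho)\cap C^1([0,T]:L^\infty)$. Let $\Theta(t)$ be a real symbol, bounded in $\Gamma^\mu_\rho$ and of class $C^1$ in $t$ with values in $\Gamma^\mu_0$. Then $\cK=T_\Theta\cD$ satisfies
\[
\partial_t\cK+\cK\cA[u]=\mathcal S\cK+T_{\partial_t\Theta-H_p\Theta+\Theta\re\beta}\,\cD+\mathcal F .
\]
Here $\mathcal S=i\Lambda+iT_{\im\beta}$, the operator $\mathcal S+\mathcal S^*$ has order $0$, and $\mathcal F$ has order $\mu$ with norm $O(1+\|\partial_tu\|_\infty)$. The constants depend only on the bounds for $u$ in $C^\rho$ and for $\Theta$ in $\Gamma^\mu_\rho$.
\end{lemma}

\begin{proof}
The symbol $p$ is real and even in $\xi$, so $\sC\cA[u]+iT_p\sC$ has order $2\alpha-1$. By (P2), modulo operators of order $0$,
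\[
T_d\sC\cA[u]\equiv-iT_{pd}\sC,\qquad(i\Lambda+T_\beta)T_d\sC\equiv iT_{pd}\sC .
\]
Hence $\cD\cA[u]-(i\Lambda+T_\beta)\cD\equiv T_{\tilde\beta-2ipd}\,\sC=0$.

Next, $d=d'\cdot\nabla u$, where $d'$ is a smooth function of $(x,t,u,\xi)$, homogeneous of degree $-1$ in $\xi$. In terms of total derivatives,
\[
\partial_td=\dv_x(d'\partial_tu)-(\dv_xd')\partial_tu+\partial_td'\cdot\nabla u .
\]
Since $T_{\partial_jg}=[\partial_j,T_g]$, the operator $\partial_t\cD$ has order $0$, with norm $O(1+\|\partial_tu\|_\infty)$. Finally, modulo order $\mu+2\alpha-\rho$, (P2) gives
\[
i[T_\Theta,\Lambda]\equiv-T_{H_p\Theta},\qquad T_\Theta T_\beta\equiv T_{\Theta\re\beta}+iT_{\im\beta}T_\Theta .
\]
These identities prove the formula. The statement on $\mathcal S+\mathcal S^*$ follows from (P2).
\end{proof}

\subsection{An escape function for $C^1$ metrics}
The next lemma is a version of Doi's lemma \cite{Do} which does not use a geodesic flow. The duality argument in its proof goes back to Sullivan \cite{Su}. Let $\Phi(x)=\Phi_0(|x|)$, where $\Phi_0'(y)=\int_0^y(1+\tau^2)^{-r_0/2}d\tau$. Then
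\[
\nabla^2\Phi\ge\jx^{-r_0}I,\qquad|\partial^\nu\nabla\Phi|\lesssim\jx^{-|\nu|}.
\]

\begin{lemma}\label{escape}
In the setting of Theorem \ref{T2} there is a real function $q(x,\xi)$, smooth for $\xi\ne0$ and homogeneous of degree $0$ in $\xi$, such that $q=\nabla\Phi\cdot\xi/|\xi|$ for large $|x|$ and
\[
H_{\ell_\phi}q\gtrsim\jx^{-r_0}|\xi| .
\]
\end{lemma}

\begin{proof}
Write $a=a_\phi$ and $\ell=\ell_\phi$. Since $\phi\in X$, the matrix $a$ is $C^1$ and satisfies the bounds \eqref{flat}. Let $\tilde a=I+\chi(x/2R)(a-I)$, which satisfies them too, uniformly in $R\geq1$. Then
\[
H_\ell\Big(\frac{\nabla\Phi\cdot\tilde a\xi}{|\xi|}\Big)=\frac{2\,\nabla^2\Phi\,\xi\cdot\xi}{|\xi|}+O(\jx^{-1-\kappa_0}|\xi|)\ge\jx^{-r_0}|\xi|
\]
for $|x|\ge R$, once $R$ is large. Let $\zeta$ be smooth and non-decreasing, with $\zeta=0$ on $[0,R]$ and $\zeta=1$ on $[2R,\infty)$. Put $q_0=\zeta(|x|)\nabla\Phi\cdot\tilde a\xi/|\xi|$. On the support of $\zeta'$ we have $\tilde a=a$, so the term in $H_\ell q_0$ containing $\zeta'$ is $2\zeta'\Phi_0'(x\cdot a\xi)^2/(|x|^2|\xi|)\ge0$. Hence
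\[
H_\ell q_0\ge\zeta(|x|)\jx^{-r_0}|\xi| .
\]

\underline{Claim:} there is $f\in C_0^\infty(\R^{2n})$ with $H_\ell f>0$ on $\Sigma=\{|x|\le2R,\ \ell=1\}$.

If not, the subspace $\{H_\ell f|_\Sigma\}$ of $C(\Sigma)$ misses the open cone of positive functions. The Hahn--Banach theorem then gives a probability measure $\nu$ on $\Sigma$ with $\int H_\ell f\,d\nu=0$ for all $f$. So $\nu$ is a stationary solution of the continuity equation for the continuous vector field $H_\ell$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, for each $\tau>0$ there is a probability measure on the integral curves of $H_\ell$ on $[-\tau,\tau]$ whose marginal at every time is $\nu$. Almost all of these curves lie in $\Sigma$ at all rational times, and hence at all times. Letting $\tau\to\infty$, the Arzel\`a--Ascoli theorem gives an integral curve in $\Sigma$ defined on $\R$. This contradicts non-trapping and proves the claim.

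The function $q_1=f(x,\xi/\sqrt\ell)$ is $C^1$ and has compact support in $x$. Since $H_\ell\ell=0$, we have $H_\ell q_1\gtrsim|\xi|$ for $|x|\le2R$. For small $\varepsilon>0$, the function $q_0+\varepsilon q_1$ has all the required properties, except that it is only $C^1$ on a compact subset of $\R^n\times\mathbb S^{n-1}$. A $C^1$-small smoothing on that set preserves the strict inequality.
\end{proof}

\subsection{A G\aa rding inequality}
For a real symbol $\psi$ of order $0$ define
\begin{equation}\label{g}
g=\ell^{\alpha-1}\big(\re b\cdot\xi-\alpha H_\ell\psi\big).
\end{equation}

\begin{lemma}\label{garding}
In the setting of Theorem \ref{T2} there are $C_1,\eta>0$ such that, if $\psi=C_1q$ and $u$ is $\eta$-admissible, then $\re\langle T_gZ,Z\rangle\lesssim\|Z\|_2^2$.
\end{lemma}

\begin{proof}
Let $m=2\alpha-1\in(0,1)$ and $\varpi=\jx^{-r_0/2}$. We first note that
\begin{equation}\label{wpara}
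T_{\varpi^2h}-\varpi T_h\varpi\quad\text{is bounded on }L^2\quad\text{for }h\in\Gamma^m_0 .
\end{equation}
Indeed, $|\varpi(x')^2-\varpi(x)\varpi(y)|\lesssim|x-x'|+|x-y|$. So the $j$-th dyadic piece of this operator has a kernel bounded by $C2^{j(m-1+n)}(1+2^j|x-y|)^{-n-1}$. By Schur's test its norm is $O(2^{j(m-1)})$, which is summable.

We regard \eqref{g} as a function $g(a,b)$ of the coefficients. Let $b_\phi$ be the value of $b$ for $u=\phi$, $t=0$. Since $|b_\phi|\lesssim\jx^{-r}$, Lemma \ref{escape} lets us fix $C_1$ so that $g(a_\phi,b_\phi)\le-2\varpi^2|\xi|^m$. We measure the distance between two pairs $(a,b)$ and $(a',b')$ by
\[
\sup_x\Big(\jx^{r_0-1}|a-a'|+\jx^{r_0}\big(|\nabla(a-a')|+|b-b'|\big)\Big).
\]
On $|\xi|=1$, $\nabla_xq$ and its $\xi$-derivatives are $O(\jx^{-1})$. Hence, for pairs near $(a_\phi,b_\phi)$, the seminorms of $\varpi^{-2}(g(a,b)-g(a',b'))$ in $\Gamma^m_0$ are bounded by multiples of this distance.

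The pair $(a_\phi-I,b_\phi)$ decays strictly faster than these weights require, and $\nabla a_\phi$, $b_\phi$ are H\"older continuous. So the mollifications $(a^0,b^0)$ of $(a_\phi,b_\phi)$ converge to it in this distance. By the same decay and \eqref{flat}, the pair associated to $(t,u(t))$ tends to $(a_\phi,b_\phi)$ as $\eta\to0$, uniformly over $\eta$-admissible $u$. We can therefore fix $(a^0,b^0)$ and $\eta$ so that $g_0=g(a^0,b^0)$ and $h=\varpi^{-2}(g-g_0)$ satisfy
\[
g_0\le-\varpi^2|\xi|^m,\qquad\|T_h\|_{H^{m/2}\to H^{-m/2}}\le\tfrac12 .
\]
Now write
\[
-g=\big(-g_0-\varpi^2|\xi|^m\big)+\varpi^2\big(|\xi|^m-h\big).
\]
The first symbol is non-negative and belongs to $S^m_{1,0}$ for $|\xi|\geq1$, with $m<1$. By (P1) and the sharp G\aa rding inequality, its contribution is at least $-C\|Z\|_2^2$. By \eqref{wpara}, the contribution of the second is at least
\[
\re\langle T_{|\xi|^m-h}\varpi Z,\varpi Z\rangle-C\|Z\|_2^2\ge-C'\|Z\|_2^2.\qedhere
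\]
\end{proof}

\subsection{Proof of Proposition \ref{lin}}
Suppose first that $\alpha\le1/2$. Then $\cA[u]-i\Lambda$ and $\Lambda^*-\Lambda$ have order $0$, and $[J^\mu,\Lambda]$ has order $\mu+2\alpha-\min\{\rho,1\}\le\mu$. The usual energy estimate for $\|J^\mu w\|_2$ gives \eqref{energy}.

Let $\alpha>1/2$. We choose $\psi$, bounded in $\Gamma^0_\rho$, so that the symbol \eqref{g} satisfies
\begin{equation}\label{neg}
\re\langle T_gZ,Z\rangle\lesssim\|Z\|_2^2 .
\end{equation}
In the setting of Theorem \ref{T2} this is Lemma \ref{garding}. In the setting of Theorem \ref{T1}(b), put $\ell_B=B\xi\cdot\xi$ and
\[
\psi=\frac1{4\alpha}\log\frac\ell{\ell_B}.
\]
The hypothesis on the Poisson bracket gives $H_\ell\ell_B=-2\ell_B\,B\xi\cdot\nabla[\gamma(u)]$. Since $\gamma$ is real, $\re b=\frac12B\nabla[\gamma(u)]$. Hence $g=0$. For the equation with $i\Lambda$ we replace $b$, $\tilde b$, $P$ and $\psi$ by $0$, and again $g=0$.

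Let $\Theta=\ell^{\mu/2}e^\psi$, $\cK=T_\Theta\cD$, and
\[
E(w)=\|\cK w\|_2^2+\|w\|_{\mu-1,2}^2 .
\]
Since $T_{1/\Theta}\cK-I$ has order $-1$, we have $E(w)\sim\|w\|_{\mu,2}^2$. Moreover $-H_p\Theta+\Theta\re\beta=g\Theta$, the operator $T_{g\Theta}-T_gT_\Theta$ has order $\mu$, and $\partial_t\Theta$ is $O(1+\|\partial_tu\|_\infty)$ in $\Gamma^\mu_0$. Lemma \ref{conj} and \eqref{neg} thus give
\[
\re\langle(\partial_t\cK+\cK\cA[u])w,\cK w\rangle\lesssim(1+\|\partial_tu\|_\infty)\|w\|_{\mu,2}^2 .
\]
The contribution of $\cA[u]$ to the derivative of $\|w\|_{\mu-1,2}^2$ is $O(\|w\|_{\mu,2}^2)$, because $\cA[u]$ has order less than $2$. The commutator $[\cK,J^{\rho/2}]$ has order $\mu$, so the viscous term contributes to $dE/dt$ at most
\[
-2\epsilon E(J^{\rho/2}w)+C\epsilon\|w\|_{\mu+\rho/2,2}\|w\|_{\mu,2}\le C'\|w\|_{\mu,2}^2 .
\]
The differentiation is legitimate, since $\cK w\in L^2_tH^{\rho/2}\cap C_tL^2$ and $\partial_t(\cK w)\in L^2_tH^{-\rho/2}+L^1_tL^2$. Altogether,
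\[
\frac{dE}{dt}\lesssim(1+\|\partial_tu\|_\infty)E+E^{1/2}\|f\|_{\mu,2},
\]
and Gronwall's inequality gives \eqref{energy}. \qed

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

The change $u(t)\mapsto\bar u(-t)$ preserves the hypotheses, so we only consider $t\ge0$. We treat both theorems at once, by the artificial viscosity method. Statements involving weights concern the case $Y=X$ only.

In that case, complex interpolation gives $\|\jx^\kappa f\|_{s-\kappa(s-\sigma)/r,2}\lesssim\|f\|_X$ for $0\le\kappa\le r$. For $\kappa=r-1$ the Sobolev index equals $\sigma+(s-\sigma)/r$, which exceeds $\sigma+2\alpha-1$ by \eqref{X}. So we can choose $\kappa\in(r-1,2\alpha-1)$, and $\rho$, $\delta$ as in \eqref{rho}, such that
\begin{equation}\label{choice}
\|\jx^\kappa f\|_{\sigma+\delta+\rho-1,2}\lesssim\|f\|_X,\qquad\sigma+\delta\le s+1-\rho .
\end{equation}
By density, Lemma \ref{comm} then applies to all $f\in X$ for $\mu\le\sigma+\delta$.

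\medskip
\underline{Step 1: The viscous problem.} For $0<\epsilon\le1$ consider
\begin{equation}\label{visc}
\partial_tu=-\epsilon J^\rho u+N(u),\qquad u(0)=u_0 .
\end{equation}
Let $Y'$ be the space $Y$ with $s$ and $\sigma$ lowered by $2\alpha$. By Lemmas \ref{scale} and \ref{comm}, $N$ maps bounded sets of $Y$ to bounded sets of $Y'$. On such sets $\|N(u)-N(u')\|_2\lesssim\|u-u'\|_{2\alpha,2}$, by \eqref{para2}. By \eqref{strong}, $N(u(t))$ is continuous in $L^2$ whenever $u\in L^\infty_tH^s\cap C_tL^2$.

The symbols $(\epsilon t)^{2\alpha/\rho}e^{-\epsilon t\langle\xi\rangle^\rho}$ are bounded in $S^{-2\alpha}_{1,0}$. Hence $e^{-\epsilon tJ^\rho}$ maps $Y'$ to $Y$, and $L^2$ to $H^{2\alpha}$, with norm $O((\epsilon t)^{-2\alpha/\rho})$. This is integrable at $t=0$. For a short time, Duhamel's formula is thus a contraction on a closed ball of $L^\infty_tY$ with the metric of $C_tH^{2\alpha}$. We obtain a solution $u=u^\epsilon\in C_tY$, which continues as long as $\|u(t)\|_Y$ is bounded.

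By \eqref{para1},
\begin{equation}\label{equ}
\partial_tu=-\epsilon J^\rho u+\cA[u]u+\mathcal R,\qquad\|\mathcal R\|_{s+\delta,2}\le C(\|u\|_{s,2}).
\end{equation}
Write $P(z)=P_1(z)z+P_2(z)\bar z$ with $P_1,P_2$ smooth. Then $v=\jx^ru$ solves
\begin{equation}\label{eqv}
\partial_tv=-\epsilon J^\rho v+i\Lambda v+\mathcal Bv+F,
\end{equation}
where
\[
\mathcal B=i(L^\alpha-\Lambda)+iP_1(u)+iP_2(u)\sC,\qquad F=[\jx^r,iL^\alpha-\epsilon J^\rho]u .
\]
By Proposition \ref{symbol}(1), Lemma \ref{comm} and \eqref{choice},
\begin{equation}\label{BF}
\|\mathcal B\|_{H^\mu\to H^\mu}+\|F\|_{\sigma+\delta,2}\le C(\|u\|_X),\qquad0\le\mu\le\sigma+\delta .
\end{equation}

Once the coefficients and the sources are frozen, \eqref{equ} and \eqref{eqv} are linear parabolic equations, since $\rho>2\alpha$. For data in $H^\mu$ they have a unique solution in $C_tH^\mu$, and it belongs to $L^2_tH^{\mu+\rho/2}$. We use this with $\mu\in\{s,s+\delta\}$ for \eqref{equ}, and with $\mu\in\{\sigma,\sigma+\delta\}$ for \eqref{eqv}. So these solutions have the regularity required in Proposition \ref{lin}.

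\medskip
\underline{Step 2: Bounds independent of $\epsilon$.} Let $\eta$ be as in Proposition \ref{lin}, and let $C_0\ge1$ bound the constants $C_s$ and, if $Y=X$, $C_\sigma$. Put $K=4C_0(\|\phi\|_Y+1)$. Let $\mathcal V$ be a ball in $Y$ with center $\phi$ and radius at most $1$, on which $\trn{u_0-\phi}\le\eta/2$.

Suppose that $u_0\in\mathcal V$ and that $\|u(t)\|_Y\le K$ on $[0,T']$. Since $s-\rho>n/2$, \eqref{visc} gives $\|\partial_tu\|_\infty\le C(K)$. As in \cite{MMT}, we now use interpolation to gain a power of the time: by \eqref{interp},
\[
\trn{u(t)-u_0}\le C(K)t^\theta .
\]
Hence there is $T>0$, independent of $\epsilon$ and $u_0$, such that $u$ is $\eta$-admissible on $[0,T']$ whenever $T'\le T$. Proposition \ref{lin}, applied to \eqref{equ} and \eqref{eqv}, yields
\[
\sup_{[0,T']}\|u(t)\|_Y\le C_0\|u_0\|_Y+C(K)T\le K/2,
\]
after decreasing $T$. By continuity, $u^\epsilon$ exists on $[0,T]$, is $\eta$-admissible there, and satisfies $\|u^\epsilon(t)\|_Y\le K$. In the setting of Theorem \ref{T1}, $T$ depends only on $\|\phi\|_{s,2}$.

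\medskip
\underline{Step 3: Convergence and uniqueness.} Let $u$ and $u'$ solve \eqref{visc} with parameters $\epsilon,\epsilon'\in[0,1]$. Assume that both are bounded in $L^\infty_tH^s$ and that $u$ is $\eta$-admissible. By \eqref{para2}, $w=u-u'$ satisfies
\[
\partial_tw=\cA[u]w+f,\qquad\|f\|_2\lesssim\|w\|_2+\epsilon+\epsilon' .
\]
Proposition \ref{lin} with $\mu=0$ and Gronwall's inequality give
\begin{equation}\label{lip}
\sup_t\|u(t)-u'(t)\|_2\lesssim\|u(0)-u'(0)\|_2+\epsilon+\epsilon' .
\end{equation}
Thus $u^\epsilon$ converges in $C([0,T]:L^2)$ as $\epsilon\downarrow0$, and by interpolation in $C([0,T]:H^\rho)$. The limit $u$ solves \eqref{ivp} and satisfies $\|u(t)\|_Y\le K$. It is $\eta$-admissible by the argument of Step 2. So \eqref{lip} with $\epsilon=\epsilon'=0$ gives uniqueness among all solutions, and the Lipschitz bound.

\medskip
\underline{Step 4: Continuity in $Y$.} Let $\mathcal C\subset\mathcal V$ be compact. We claim that, uniformly in $u_0\in\mathcal C$, $\epsilon\in(0,1]$ and $t\in[0,T]$,
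\begin{align}
\|(I-S_j)u^\epsilon(t)\|_{s,2}+\|(I-S_j)\jx^ru^\epsilon(t)\|_{\sigma,2}&\to0\quad\text{as }j\to\infty,\label{tail1}\\
\|(1-\chi(x/R))\jx^ru^\epsilon(t)\|_2&\to0\quad\text{as }R\to\infty.\label{tail2}
\end{align}

Write $u^\epsilon=w_1+w_2$. Here $w_1$ solves the linear equation \eqref{equ} with source $\mathcal R$ and datum $S_ku_0$, and $w_2$ solves it with no source and datum $(I-S_k)u_0$. By Proposition \ref{lin},
\[
\|w_1(t)\|_{s+\delta,2}\le C(k),\qquad\|w_2(t)\|_{s,2}\le C_0\|(I-S_k)u_0\|_{s,2}.
\]
Letting first $j$ and then $k$ tend to infinity proves the first half of \eqref{tail1}. The second half follows in the same way from \eqref{eqv}, \eqref{BF} and Gronwall's inequality.

For \eqref{tail2}, let $\varphi_R=(1-\chi(x/R))\jx^r$. Its derivatives of positive order are $O(R^{r-1-\kappa}\jx^\kappa)$. Since $L^\alpha$ is self-adjoint and $J^\rho\ge0$, Lemma \ref{comm} gives
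\[
\frac d{dt}\|\varphi_Ru^\epsilon\|_2\lesssim R^{r-1-\kappa}+\|\varphi_Ru^\epsilon\|_2 .
\]
As $\kappa>r-1$, this proves \eqref{tail2}.

On a family of functions satisfying \eqref{tail1} and \eqref{tail2}, smallness of differences in $L^2$ implies their smallness in $Y$, uniformly. By \eqref{lip}, $u^\epsilon\to u$ in $C([0,T]:Y)$, and $u_0\mapsto u$ is continuous on $\mathcal C$. Taking for $\mathcal C$ a convergent sequence together with its limit gives continuity on $\mathcal V$.

Finally, $\cA[u]u$ is continuous in $H^{s-2\alpha}$, while $N(u)-\cA[u]u$ is continuous in $L^2$ and bounded in $H^{s+\delta}$. Hence $u\in C^1([0,T]:H^{s-2\alpha})$. \qed

\section{Proof of Theorem \ref{T3} and Corollary \ref{C}}

\subsection{Proof of Theorem \ref{T3}}
We follow a wave packet of frequency $1/h$ for a time of order $h^{2\alpha-1}$. On this time scale the coefficients are asymptotically frozen.

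Let $p_\phi$, $\beta_\phi$ be the symbols $p$, $\beta$ for $u=\phi$, $t=0$. Every oriented geodesic arc $\Gamma$ is the projection of an integral curve $(x(\tau),\xi(\tau))$, $0\le\tau\le\tau_0$, of $-H_{p_\phi}$ on $\{\ell_\phi=1\}$. Along it $\dot x=-2\alpha a_\phi\xi$, so
\begin{equation}\label{circ}
\int_\Gamma\omega_\phi=-4\alpha\int_0^{\tau_0}\re\beta_\phi(x(\tau),\xi(\tau))\,d\tau .
\end{equation}
Let $(x_0,\xi_0)$ be the initial point. Fix $f\in C_0^\infty$ with $\|f\|_2=1$, and put
\[
f_h(x)=h^{-n/4}f\Big(\frac{x-x_0}{\sqrt h}\Big)e^{ix\cdot\xi_0/h},\qquad u_{0,h}=\phi+\frac\eta2|\xi_0|^{-s}h^sf_h .
\]
Since $\sigma<s$, for either choice of $Y$ we have $\|h^sf_h\|_Y\to|\xi_0|^s$ as $h\to0$. So for small $h$ there is a solution $u_h$ with datum $u_{0,h}$ and $\|u_h(t)\|_{s,2}\le K$. The equation gives $\|\partial_tu_h\|_\infty\le C(K)$. By interpolation,
\begin{equation}\label{freeze}
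\sup_{0\le t\le t_h}\|u_h(t)-\phi\|_{C^1}\to0,\qquad\text{where }t_h=\tau_0h^{2\alpha-1}\to0 .
\end{equation}

Let $F(\tau,x,\xi)$ solve the transport equation
\[
\partial_\tau F-H_{p_\phi}F+F\re\beta_\phi=0 .
\]
We take $F(0)\in C_0^\infty$ supported near $(x_0,\xi_0)$, with $0\le F(0)\le1$ and $F(0,x_0,\xi_0)=1$. For $\tau\le\tau_0$, $F$ is smooth and has compact support away from $\xi=0$. Set
\[
\Theta_h(t,x,\xi)=h^{-s}F(h^{1-2\alpha}t,x,h\xi),\qquad0\le t\le t_h .
\]
These symbols are bounded in $\Gamma^s_\rho$. Let $p$, $\beta$, $\cD$ be associated to $u_h(t)$. By homogeneity and \eqref{freeze},
\[
\partial_t\Theta_h-H_p\Theta_h+\Theta_h\re\beta=o(h^{1-2\alpha})\quad\text{in }\Gamma^s_0 .
\]
Put $Z_h=T_{\Theta_h}\cD u_h$. Lemma \ref{conj} and \eqref{para1} give $\frac d{dt}\|Z_h\|_2^2=o(h^{1-2\alpha})+O(1)$. Therefore
\begin{equation}\label{conserve}
\|Z_h(t_h)\|_2^2-\|Z_h(0)\|_2^2\to0 .
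\end{equation}

The symbols $\Theta_h$ are $O(h)$ in $S^{s+1}_{1,0}$, and $T_d$ has order $-1$. So (P1) gives
\[
Z_h=h^{-s}F(h^{1-2\alpha}t,x,hD)u_h+O_{L^2}(h).
\]
We recall two facts about $\tilde F\in C_0^\infty(\R^{2n})$ (see \cite[Chapter 5]{Zw}):
\[
\|\tilde F(x,hD)\|_{L^2\to L^2}\le\sup|\tilde F|+o(1),\qquad\tilde F(x,hD)f_h=\tilde F(x_0,\xi_0)f_h+o_{L^2}(1).
\]
The second shows that $\|Z_h(0)\|_2\to\frac\eta2|\xi_0|^{-s}$, since the contribution of $\phi$ is $O(h^\infty)$. The first, applied to $|\xi|^{-s}F(\tau_0)$, shows that
\[
\limsup_{h\to0}\|Z_h(t_h)\|_2\le K\sup\big(|\xi|^{-s}F(\tau_0,x,\xi)\big).
\]
We combine these with \eqref{conserve}, and then shrink the support of $F(0)$ to the point $(x_0,\xi_0)$. By \eqref{circ},
\[
\frac\eta2|\xi_0|^{-s}\le K|\xi(\tau_0)|^{-s}\exp\Big(\frac1{4\alpha}\int_\Gamma\omega_\phi\Big).
\]
On $\{\ell_\phi=1\}$, $|\xi|$ is bounded above and below by the ellipticity constants. Thus $-\int_\Gamma\omega_\phi\le4\alpha\log(CK/\eta)$. Reversing the orientation of $\Gamma$ completes the proof. \qed

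\subsection{Proof of Corollary \ref{C}}
For $K\in\mathbb N$, let $\mathcal E_K$ be the set of data which have a solution on $[0,1/K]$ with $\sup_t\|u(t)\|_{s,2}\le K$. Then $\mathcal E=\bigcup_K\mathcal E_K$.

\underline{Claim:} $\mathcal E_K$ is closed in $H^s$, and hence $\mathcal E_K\cap X$ is closed in $X$.

Let $u_j$ be such solutions, with convergent data. The derivatives $\partial_tu_j$ are bounded in $L^2\cap L^\infty$. So a subsequence converges to some $u$, locally uniformly in $(x,t)$ and weakly in $H^s$ for each $t$. The limit is Lipschitz in $t$ with values in $L^2$. For $f\in C_0^\infty$, \eqref{strong} gives
\[
\langle L(x,t,u_j)^\alpha u_j,f\rangle=\langle u_j,L(x,t,u_j)^\alpha f\rangle\to\langle L(x,t,u)^\alpha u,f\rangle .
\]
Thus $u$ is a solution with the same bound, which proves the claim.

It remains to show that $\mathcal E_K$ has no interior point in the relevant open set. For \eqref{model} we have
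\[
\omega_\phi=d(\re\phi)+\partial_{x_1}(\im\phi)\,dx_1 .
\]

\underline{Proof of (1).} Suppose that $\mathcal E_K$ contains the $H^s$ ball with center $\phi_*\in C_0^\infty$ and radius $2\eta$. By Theorem \ref{T3}, $\mathcal M(\phi_*+\phi')$ is bounded uniformly over $\phi'\in C_0^\infty$ with $\|\phi'\|_{s,2}<\eta$.

Let $e=(e_1+e_2)/\sqrt2$. Take orthonormal affine coordinates $y=(y_1,y')$ whose first two axes have the directions $e$ and $(e_1-e_2)/\sqrt2$. For large $R$ put
\[
f=R^{-3/4}\chi(y_1/R)\chi(y')\,y_2,\qquad\phi'=\log\frac{1+e^{-f}}2+if .
\]
We place the origin $y=0$ so that $\phi'$ and $\phi_*$ have disjoint supports. Then $\|\phi'\|_{s,2}\lesssim R^{-1/4}$.

Let $\phi=\phi_*+\phi'$ and $\Gamma=\{y'=0,\ |y_1|\le R\}$. Near $\Gamma$ we have $a_\phi^{-1}e\cdot e=1$, and on $\Gamma$ we have $a_\phi=I$. So the geodesic equation $\frac d{d\tau}(a_\phi^{-1}\dot x)=\frac12(\nabla a_\phi^{-1})\dot x\cdot\dot x$ holds along $\Gamma$ with $\dot x=e$. But $\int_\Gamma\omega_\phi=R^{1/4}\to\infty$, a contradiction.

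\underline{Proof of (2).} Let $\Gamma_0$ be the circle of radius $10$ about the origin in the $(x_1,x_2)$-plane, and let $\mathcal T=\{x:\operatorname{dist}(x,\Gamma_0)\le1\}$. Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta=0$ on $(-\infty,-1]$ and $\zeta=1$ on $[1,\infty)$. Choose $\phi_*\in C_0^\infty$ such that:
\begin{itemize}
\item $\im\phi_*=\zeta(x_1)\zeta(x_2)$ near $\mathcal T$;
\item $0\le\re\phi_*\le C_1$, with $\re\phi_*=C_1$ on $\Gamma_0$ and $\re\phi_*=0$ where $\operatorname{dist}(x,\Gamma_0)\ge1/2$.
\end{itemize}
On $\mathcal T$,
\[
\omega_{\phi_*}=d(\re\phi_*)+\mathbf 1_{\{x_2>0\}}\zeta'(x_1)\,dx_1 .
\]
This form is closed, and its integral over $\Gamma_0$ is $\pm1$.

Let $\phi\in C_0^\infty$ with $\|\phi-\phi_*\|_{C^1}\le\eta_0\le1$. In the metric $a_\phi^{-1}$ the circle $\Gamma_0$ has length $O(e^{-C_1/2})$. A loop in $\mathcal T$ which is homotopic to $\Gamma_0$ and meets $\partial\mathcal T$ has an arc of Euclidean length $1/2$ on which $\re\phi_*=0$. So its length is bounded below by an absolute constant.

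Fix $C_1$ large. Then a shortest loop $\Gamma$ in the free homotopy class of $\Gamma_0$ in $\mathcal T$ does not meet $\partial\mathcal T$, and is therefore a closed geodesic. Its Euclidean length is bounded independently of $\phi$. Hence
\[
\Big|\int_\Gamma\omega_\phi\Big|\ge1-C\eta_0\ge\frac12
\]
for $\eta_0$ small. Running through $\Gamma$ repeatedly gives $\mathcal M(\phi)=\infty$.

Let $\mathcal U=\{\phi\in X:\|\phi-\phi_*\|_{C^1}<\eta_0\}$. Since $C_0^\infty$ is dense in $X$, Theorem \ref{T3} shows that no $\mathcal E_K\cap X$ has an interior point in $\mathcal U$. \qed

\end{document}
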